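\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE On the Stability of Symmetric Solitons of\\[2mm] the Discrete Nonlinear Schr\"odinger Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The focusing discrete nonlinear Schr\"odinger equation on $\Z$ has two families of symmetric solitons, centered on a site and between two sites. For the cubic equation the first family has long been expected to be stable and the second unstable, at every frequency. We prove this. We first derive a sign formula for the linearized operator acting on a lattice version of the translation mode. The formula has no small parameter and gives opposite signs for the two families. For every integer power and every frequency, it follows that both solitons are nondegenerate, with Morse indices $1$ and $2$, and that the off-site soliton is unstable. We also show that each soliton is unique and that all ground states are on-site solitons. For the cubic equation we then prove that the mass of the on-site soliton increases strictly with the frequency. Hence every on-site soliton is orbitally stable, the ground state of each mass is unique up to symmetries, and the Peierls--Nabarro barrier is always positive.
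\end{abstract}

\section{Introduction}

The discrete nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
i\dot\psi_n+(\Delta\psi)_n+|\psi_n|^{p-1}\psi_n=0,\qquad (\Delta\psi)_n:=\psi_{n+1}-2\psi_n+\psi_{n-1},
\end{equation}
is the standard model for localization in nonlinear lattices \cite{K09,P11}. Throughout, $p\ge2$ is an integer. The case of main physical interest is $p=3$. The flow on $\ell^2$ conserves the mass and the energy
\[
M(\psi)=\sum_n|\psi_n|^2,\qquad E(\psi)=\sum_n|\psi_{n+1}-\psi_n|^2-\frac2{p+1}\sum_n|\psi_n|^{p+1}.
\]
A soliton of frequency $\omega>0$ is a solution $e^{i\omega t}u$, where $u\in\ell^2$ is positive and
\begin{equation}\label{st}
Hu=u^p,\qquad H:=\omega-\Delta .
\end{equation}
The coupling constant has been scaled to $1$, so $\omega\to\infty$ is the anti-continuum limit and $\omega\to0$ is the continuum limit. The two basic solitons are the \emph{on-site} (Sievers--Takeno) mode and the \emph{off-site} (Page) mode. Earlier work on them falls under three headings.

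\smallskip
$\bullet$ {\bf Existence and construction:} Both modes can be continued from the anti-continuum limit \cite{MA94} and from the continuum limit \cite{BP10,JW16}. For arbitrary coupling they have been obtained as homoclinic orbits of a reversible map \cite{QX07} and by constrained optimization \cite{H11}.

$\bullet$ {\bf Ground states and the Peierls--Nabarro barrier:} Weinstein \cite{W99} proved that for $p<5$ the energy has a minimizer at every mass. See also \cite{SRK23}. The minimizer is expected to be the on-site mode. The excess energy of the off-site mode is called the Peierls--Nabarro barrier \cite{KC93}. Jenkinson and Weinstein \cite{JW16} proved an exponentially small upper bound for this barrier as $\omega\to0$.

$\bullet$ {\bf Stability and instability:} For large $\omega$ the on-site mode is stable and the off-site mode is unstable \cite{PKF05}. Stability criteria have been evaluated numerically for other frequencies \cite{LST94,K09}, and lattices close to the Ablowitz--Ladik lattice were treated in \cite{KK01}. For $p=3$ these studies indicate that the same picture holds for all $\omega>0$.

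\smallskip
We know of no proof of this picture for all frequencies. One obstacle is that the decisive eigenvalue is exponentially small as $\omega\to0$. Another is that no expansion is available for intermediate $\omega$. The aim of this paper is to give such a proof.

To treat both modes at once, we index sequences by $\Gamma_\nu:=\Z+\nu/2$, where $\nu\in\{0,1\}$. A sequence in $\ell^2(\Gamma_\nu)$ is \emph{bell-shaped} if it is positive, even, and nonincreasing in $|n|$. Linearization of \eqref{dnls} at $e^{i\omega t}u$ leads to the operators
\[
L_+:=H-pu^{p-1},\qquad L_-:=H-u^{p-1}.
\]
The soliton is \emph{orbitally stable} if solutions that start sufficiently close to $u$ stay arbitrarily close to the circle $\{e^{i\theta}u\}$ in $\ell^2$ for all $t\ge0$. A \emph{ground state of mass $M_0>0$} is a minimizer of $E$ on $\{M=M_0\}\subset\ell^2(\Z)$. A \emph{ground state of frequency $\omega$} is a minimizer of $\ip{Hu}{u}/\|u\|_{p+1}^2$ on $\ell^2(\Z)\setminus\{0\}$, scaled so that $Hu=|u|^{p-1}u$.

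\begin{Theorem}\label{A}
Let $p\ge2$ be an integer and let $\omega>0$.

{\rm (i)} For $\nu=0,1$, Eq.~\eqref{st} has exactly one bell-shaped solution $Q^\nu_\omega$ on $\Gamma_\nu$. At $Q^\nu_\omega$, the operator $L_+$ is invertible and has exactly $1+\nu$ negative eigenvalues.

{\rm (ii)} The off-site soliton $Q^1_\omega$ is linearly unstable and orbitally unstable.

{\rm (iii)} Up to translation and a constant phase, every ground state of frequency $\omega$ is $Q^0_\omega$, and every ground state of prescribed mass is $Q^0_{\omega'}$ for some $\omega'>0$.
\end{Theorem}

\begin{Theorem}\label{B}
Let $p=3$.

{\rm (i)} For every $\omega>0$ one has $\frac{\rm d}{{\rm d}\omega}M(Q^0_\omega)>0$, and the on-site soliton $Q^0_\omega$ is orbitally stable.

{\rm (ii)} The ground state of each mass is unique up to translation and phase, and every $Q^0_\omega$ is a ground state of its mass. Every off-site soliton has strictly larger energy than the on-site soliton of the same mass.
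\end{Theorem}

The main idea comes from the work of Cen, Cheng, Huang and Zhang \cite{CCHZ} on the Sitnikov problem. There, a periodic perturbation breaks the translation invariance of an autonomous equation, and two symmetric families of orbits survive. Their stability is decided by pairing the perturbation with the translation mode $\dot\phi$. The sign of the resulting integral is found by reflecting a function that is monotone on a half period, and it is opposite for the two families.

Here the lattice plays the role of the periodic perturbation. We carry out the argument on the Fourier side, where the translation mode is $\xi\hat u(\xi)$ and the monotone function is $\hat u$ itself. In this form the argument is exact, and the perturbation need not be small.

Several auxiliary tools also have precedents. Positivity of Fourier transforms was used for the spectral analysis of solitary waves by Albert \cite{A92}. Replacing $\hat u$ by $|\hat u|$ to prove symmetry is the method of \cite{BLS21}. Our existence proof adapts the cone iteration of \cite{H11}. The proof of Theorem \ref{B} is modeled on the classical completion of the square in the energy of the cubic equation on $\R$.

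In \S\ref{s2} we construct the two solitons, prove their uniqueness, and show that their Fourier transforms are positive and monotone. In \S\ref{s3} we derive the sign formula (Theorem \ref{sign}) and obtain Theorem \ref{A}\,(i). The remaining statements are proved in \S\ref{s4}, which closes with a conjecture on solitons without symmetry.

\section{Symmetric Solitons and Their Linearization}\label{s2}

\subsection{Solutions decaying at $-\infty$}

Write $W:=2+\omega=\lambda+1/\lambda$ with $\lambda>1$. Eq.~\eqref{st} is the recurrence
\begin{equation}\label{rec}
u_{n+1}+u_{n-1}=Wu_n-u_n^p .
\end{equation}
It describes the orbits of the area-preserving map
\begin{equation}\label{map}
(x,y)\mapsto(y,\,Wy-y^p-x),
\end{equation}
for which the origin is a saddle with multipliers $\lambda^{\pm1}$. The analytic parametrization of the unstable manifold gives a real-analytic function $\Phi:\R\to\R$ with the following properties. For every $t$, the sequence $\Phi(t+n)$ solves \eqref{rec}. One has $\Phi(t)\sim\lambda^t$ and $\Phi'(t)\sim\lambda^t\log\lambda$ as $t\to-\infty$. Every positive solution that tends to $0$ as $n\to-\infty$ has the form $\Phi(t+n)$ for exactly one $t$. In particular, every positive solution in $\ell^2$ decays like $\lambda^{-|n|}$ at both ends.

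For fixed $t$ and $n\in\Z$, put
\[
u_n=\Phi(t+n),\qquad y_n=\Phi'(t+n),\qquad d_n=u_{n+1}-u_n,\qquad q_n=\sum_{i=0}^{p-1}u_{n+1}^iu_n^{p-1-i}.
\]
Then
\[
y_{n+1}+y_{n-1}=(W-pu_n^{p-1})y_n,\qquad d_{n+1}+d_{n-1}=(W-q_n)d_n .
\]
Summing the increments of the Wronskians from $-\infty$, we obtain
\begin{align}
X_n&:=y_{n+1}d_n-y_nd_{n+1}=\sum_{j\le n}(q_j-pu_j^{p-1})\,y_jd_j,\label{X}\\
Y_n&:=y_{n+1}u_n-y_nu_{n+1}=-(p-1)\sum_{j\le n}u_j^p\,y_j.\label{Y}
\end{align}
Let
\[
I:=\{t\in\R:\ 0<\Phi(t+n-1)\le\Phi(t+n)\ \mbox{ for all integers } n\le0\}.
\]

\begin{Lemma}\label{mono}
If $t\in I$, then $d_n>0$ and $X_n>0$ for $n\le-2$, while $y_n>0$ and $Y_n<0$ for $n\le-1$. Moreover, $I=(-\infty,t_1]\cap\R$ for some $t_1\in(-\infty,+\infty]$, and $R(t):=\Phi(t)/\Phi(t-1)$ is strictly decreasing on $I$.
\end{Lemma}

\begin{proof}
We have $d_n\ge0$ for $n\le-1$. If $d_n=0$ for some $n\le-2$, the recurrence forces $d_{n\pm1}=0$, so $d\equiv0$. This is impossible. Hence $d_n>0$ and $q_n>pu_n^{p-1}$ for $n\le-2$.

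We know that $y_n>0$ near $-\infty$. If $n\le-2$ and $y_j>0$ for all $j\le n$, then $X_n>0$ by \eqref{X}, and so $y_{n+1}d_n>y_nd_{n+1}\ge0$. By induction, $y_n>0$ for $n\le-1$. Now \eqref{Y} gives $Y_n<0$ for $n\le-1$, which means that $R'(t+n)<0$ for all $n\le0$.

By the asymptotics of $\Phi$, the set $I$ contains a left half-line, and it is closed. If $t\in I$, then $t-\eta\in I$ for all small $\eta>0$, because only finitely many of the defining inequalities need to be checked and $R'(t+n)<0$. A closed set with this property is a left half-line or $\R$.
\end{proof}

\subsection{Uniqueness of bell-shaped solutions}

\begin{Lemma}\label{uniq}
Eq.~\eqref{st} has at most one bell-shaped solution on each $\Gamma_\nu$. Such a solution is strictly decreasing in $|n|$.
\end{Lemma}

\begin{proof}
If $u$ is bell-shaped on $\Gamma_1$, then $u_{1/2}=\Phi(t)$ with $t\in I$ and $R(t)=1$. By Lemma \ref{mono}, $t$ is unique and $u$ is strictly decreasing in $|n|$.

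Let $u_n=\Phi(t+n)$ be bell-shaped on $\Gamma_0$. Then $t\in I$, and $t$ is a zero of
\[
F(t):=\Phi(t+1)-\Phi(t-1).
\]
At any zero of $F$ in $I$ we have $d_0=-d_{-1}$, and so $d_{-1}>0$ because $d\not\equiv0$. This gives strict monotonicity. It also shows that $t+1\notin I$, so $t_1$ is finite and $t\in(t_1-1,t_1]$. It suffices to prove that $F'(t)<0$ at every zero of $F$ in $I$.

At such a zero, \eqref{Y} yields
\begin{equation}\label{Fp}
u_0F'(t)=Y_0+Y_{-1}=-(p-1)\Big(u_0^py_0+2\sum_{j\le-1}u_j^py_j\Big).
\end{equation}
Put $\rho=u_{-1}/u_0\in(0,1)$. By \eqref{rec}, $u_0^{p-1}=W-2\rho>2(1-\rho)$. Since $X_{-2}>0$, \eqref{X} gives
\[
(y_0+y_{-1})d_{-1}=X_{-1}>(q_{-1}-pu_{-1}^{p-1})\,y_{-1}d_{-1}.
\]
Therefore
\[
\frac{y_0}{y_{-1}}>-1+2(1-\rho)\Big(\frac{1-\rho^p}{1-\rho}-p\rho^{p-1}\Big)=1-2p\rho^{p-1}(1-\rho)-2\rho^p\ge-2\rho^p .
\]
The last step uses $p\rho^{p-1}(1-\rho)\le(1-1/p)^{p-1}\le1/2$. Thus $u_0^py_0+2u_{-1}^py_{-1}>0$, and $F'(t)<0$ by \eqref{Fp}.
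\end{proof}

\subsection{Monotonicity of the Fourier transforms}

For $u\in\ell^2(\Gamma_\nu)$, let $\hat u(\xi)=\sum_nu_ne^{-in\xi}$. Then
\[
\hat u(\xi+2\pi)=(-1)^\nu\hat u(\xi),\qquad \widehat{uv}(\xi)=\frac1{2\pi}\int_{-\pi}^\pi\hat u(\xi-\eta)\hat v(\eta)\rd\eta,\qquad \widehat{Hu}=D\hat u,
\]
where $D(\xi)=W-2\cos\xi$. A real odd sequence $w$ is determined by its sine transform $w^\sharp(\xi):=i\hat w(\xi)=\sum_nw_n\sin n\xi$ on $(0,\pi)$. This can be any real function in $L^2(0,\pi)$, and $\ip{w}{v}=\frac1\pi\int_0^\pi w^\sharp v^\sharp\rd\xi$.

Let $\K_\nu$ be the convex cone of exponentially decaying even sequences $a$ on $\Gamma_\nu$ such that

\smallskip
(K1) $a$ is nonnegative and nonincreasing in $|n|$;

(K2) $\hat a$ is nonnegative and nonincreasing on $[0,\pi]$.
\smallskip

\noindent It contains the indicator of $\{|n|\le1/2\}$. If $a\in\K_\nu$ is nonzero, then $\hat a>0$ on $[0,\pi)$, because $\hat a$ is analytic.

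The next lemma is the reflection argument.

\begin{Lemma}\label{refl}
Let $a\in\K_\nu$ and let $w\in\ell^2(\Gamma_\nu)$ be real and odd. Then
\[
(aw)^\sharp(\xi)=\int_0^\pi k_a(\xi,\eta)w^\sharp(\eta)\rd\eta,\qquad k_a(\xi,\eta):=\frac{\hat a(\xi-\eta)-\hat a(\xi+\eta)}{2\pi},
\]
and the kernel $k_a$ is symmetric and nonnegative on $(0,\pi)^2$.
\end{Lemma}

\begin{proof}
The formula is the convolution formula, folded onto $(0,\pi)$. If $\xi+\eta\le\pi$, then $k_a\ge0$ by (K2). If $\xi+\eta>\pi$, then $|\xi-\eta|\le2\pi-\xi-\eta<\pi$, and so
\[
\hat a(\xi+\eta)=(-1)^\nu\hat a(2\pi-\xi-\eta)\le\hat a(2\pi-\xi-\eta)\le\hat a(\xi-\eta).\qedhere
\]
\end{proof}

\begin{Lemma}\label{cone}
If $a,b\in\K_\nu$, then $ab\in\K_\nu$ and $H^{-1}a\in\K_\nu$.
\end{Lemma}

\begin{proof}
The product clearly satisfies (K1). We have $-\hat b\,'=(nb)^\sharp$. Lemma \ref{refl} with $w=nb$ therefore shows that $\widehat{ab}$ is nonincreasing on $[0,\pi]$. For $\nu=0$ it is nonnegative, being a convolution of nonnegative functions. For $\nu=1$ it is nonnegative because it vanishes at $\pi$.

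Multiplication by $1/D$ preserves (K2). The operator $H^{-1}$ is convolution with $G(n)=\lambda^{-|n|}/(\lambda-\lambda^{-1})$, so it preserves nonnegativity and exponential decay. Finally, the sequence $w_x=a_{x-1/2}-a_{x+1/2}$ is odd and is nonnegative for $x>0$. The corresponding difference of $H^{-1}a$ is $\sum_{y>0}(G(x-y)-G(x+y))w_y$, which is nonnegative for $x>0$.
\end{proof}

\begin{Lemma}\label{exist}
For $\nu=0,1$, Eq.~\eqref{st} has a unique bell-shaped solution $Q^\nu_\omega$ on $\Gamma_\nu$, and $Q^\nu_\omega\in\K_\nu$.
\end{Lemma}

\begin{proof}
Let $\|u\|_H^2=\ip{Hu}{u}$, and let $\overline\K$ be the closure of $\K_\nu$ in $\ell^2$. By Lemma \ref{cone} and continuity, the map $u\mapsto H^{-1}u^p$ preserves $\overline\K$. The set $\{u\in\overline\K:\|u\|_H\le1\}$ is weakly compact. Its elements satisfy $u_n\le C(1+|n|)^{-1/2}$, so $J(u)=\sum u_n^{p+1}$ is weakly continuous on it.

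Let $u$ maximize $J$ on this set. Then $\|u\|_H=1$. Put $v=H^{-1}u^p/\|H^{-1}u^p\|_H$. The Cauchy--Schwarz inequality gives $\ip{u^p}{v}\ge\ip{u^p}{u}$, with equality only if $v=u$. By convexity,
\[
0\ge J(v)-J(u)\ge(p+1)\ip{u^p}{v-u}.
\]
Hence $v=u$, and a multiple of $u$ solves \eqref{st}. It is positive because $G>0$, so it decays exponentially. Conditions (K1) and (K2) pass to $\ell^2$ limits, so this solution belongs to $\K_\nu$. Uniqueness is Lemma \ref{uniq}.
\end{proof}

\section{A Sign Formula for the Translation Mode}\label{s3}

\subsection{The translation mode on a lattice}

For a real even sequence $a\in\ell^2(\Gamma_\nu)$, define the real odd sequence $Ta$ by
\[
(Ta)^\sharp(\xi)=\xi\,\hat a(\xi),\qquad|\xi|<\pi .
\]
Thus $-Ta$ is the derivative of the band-limited interpolant of $a$, sampled on $\Gamma_\nu$. The operator $T$ commutes with $H$. If it obeyed the Leibniz rule, $TQ^\nu_\omega$ would lie in the kernel of $L_+$. The defect in this rule has a sign.

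\begin{Lemma}\label{leib}
For $a,b\in\K_\nu$, the sequence $C(a,b):=T(ab)-a\,Tb-b\,Ta$ satisfies
\begin{equation}\label{defect}
C(a,b)^\sharp(\xi)=(-1)^\nu\int_{\pi-\xi}^{\pi}\hat a(\eta)\,\hat b(2\pi-\xi-\eta)\rd\eta,\qquad0<\xi<\pi .
\end{equation}
\end{Lemma}

\begin{proof}
Let $f$ and $g$ be the restrictions of $\hat a$ and $\hat b$ to $(-\pi,\pi)$, extended by zero. Let $U=\frac1{2\pi}f*g$, where the convolution is taken on $\R$. For $0<\xi<\pi$, the convolution formula and the (anti)periodicity of the transforms give
\[
\widehat{ab}(\xi)=U(\xi)+(-1)^\nu U(\xi-2\pi).
\]
Since $(\xi f)*g+f*(\xi g)=\xi\,(f*g)$, they also give
\[
(a\,Tb+b\,Ta)^\sharp(\xi)=\xi U(\xi)+(-1)^\nu(\xi-2\pi)U(\xi-2\pi).
\]
Hence $C(a,b)^\sharp(\xi)=2\pi(-1)^\nu U(\xi-2\pi)$. As $U$ is even, this is \eqref{defect}.
\end{proof}

\begin{Theorem}\label{sign}
Let $u=Q^\nu_\omega$. Then
\begin{equation}\label{mel}
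L_+Tu=\sum_{j=1}^{p-1}u^{p-1-j}\,C(u,u^j),
\end{equation}
and $(-1)^\nu(L_+Tu)^\sharp>0$ on $(0,\pi)$.
\end{Theorem}

\begin{proof}
Put $S_j=T(u^j)-ju^{j-1}Tu$. Then $S_1=0$ and $S_{j+1}=C(u,u^j)+uS_j$. Since $HTu=THu=T(u^p)$, we have $L_+Tu=S_p$. This proves \eqref{mel}.

By Lemmas \ref{cone} and \ref{exist}, all positive powers of $u$ are nonzero elements of $\K_\nu$. By \eqref{defect}, $(-1)^\nu C(u,u^j)^\sharp>0$ on $(0,\pi)$. By Lemma \ref{refl}, multiplication by a power of $u$ preserves nonnegativity of the sine transform. So every term of \eqref{mel} has the asserted sign, and the term $j=p-1$ has it strictly.
\end{proof}

\subsection{The Morse indices}

We now complete the proof of Theorem \ref{A}\,(i). Let $u=Q^\nu_\omega$. The essential spectrum of $L_+$ is $[\omega,\omega+4]$, and
\begin{equation}\label{neg}
\ip{L_+u}{u}=-(p-1)\sum_nu_n^{p+1}<0 .
\end{equation}
Put $\tau=(Tu)^\sharp=\xi\hat u$. This function is positive on $(0,\pi)$.

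\smallskip
{\bf The on-site soliton.} Let $w\ne0$ be real and odd, and let $k$ be the kernel of Lemma \ref{refl} for $a=u^{p-1}$. Then
\[
\pi\ip{L_+w}{w}=\int_0^\pi D\,(w^\sharp)^2\rd\xi-p\int_0^\pi\!\!\int_0^\pi k(\xi,\eta)w^\sharp(\xi)w^\sharp(\eta)\rd\xi\rd\eta .
\]
We use $k\ge0$ and the inequality
\[
2w^\sharp(\xi)w^\sharp(\eta)\le w^\sharp(\xi)^2\frac{\tau(\eta)}{\tau(\xi)}+w^\sharp(\eta)^2\frac{\tau(\xi)}{\tau(\eta)} .
\]
Together with Theorem \ref{sign}, they give
\begin{equation}\label{oddpos}
\pi\ip{L_+w}{w}\ge\int_0^\pi\frac{(L_+Tu)^\sharp}{\tau}\,(w^\sharp)^2\rd\xi>0 .
\end{equation}
If $w$ is any sequence with $w_0=0$, its two halves do not interact in $\ip{L_+w}{w}$. Each half contributes one half of the value of the form on its odd extension. So the form is positive on the hyperplane $\{w_0=0\}$, and $L_+$ has at most one nonpositive eigenvalue. By \eqref{neg}, it has exactly one negative eigenvalue and no kernel.

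\smallskip
{\bf The off-site soliton.} By Theorem \ref{sign},
\begin{equation}\label{oddneg}
\ip{L_+Tu}{Tu}=\frac1\pi\int_0^\pi(L_+Tu)^\sharp\,\tau\rd\xi<0 .
\end{equation}
Since $L_+$ preserves parity, \eqref{neg} and \eqref{oddneg} give two negative eigenvalues.

By Lemma \ref{mono}, the equation $L_+y=0$ has a solution that is positive for $n\le-1/2$, and the ratios $y_{n+1}/y_n$ tend to $\lambda$ at $-\infty$. For real $w\ne0$ supported in $n\le-3/2$, summation by parts gives
\[
\ip{L_+w}{w}=\sum_{n\le-3/2}y_ny_{n+1}\Big(\frac{w_n}{y_n}-\frac{w_{n+1}}{y_{n+1}}\Big)^2>0 .
\]
By symmetry, the form is positive on $\{w_{-1/2}=w_{1/2}=0\}$, which has codimension two. So $L_+$ has exactly two negative eigenvalues and no kernel. \qed

\begin{Corollary}\label{trans}
For every $W>2$ and every integer $p\ge2$, the stable and unstable manifolds of the origin for the map \eqref{map} intersect transversally along the two homoclinic orbits $Q^0_\omega$ and $Q^1_\omega$.
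\end{Corollary}

Indeed, a common tangent vector would generate an element of $\ker L_+$. For $p=2$, \eqref{map} is the area-preserving H\'enon map, and the corollary covers all parameters for which its fixed points are real and distinct. Transversality for this map was studied in \cite{F90} and, near $W=2$, in \cite{GS01,BGM26}.

\section{Stability Results for the DNLS}\label{s4}

\subsection{Instability of the off-site solitons}

We prove Theorem \ref{A}\,(ii). Let $u=Q^1_\omega$. Writing $\psi=e^{i\omega t}(u+\alpha+i\beta)$, we get the linearized system
\[
\dot\alpha=L_-\beta,\qquad\dot\beta=-L_+\alpha .
\]
Since $L_-u=0$ and $u>0$, we have $L_-\ge0$, and $0$ is a simple isolated eigenvalue of $L_-$. Hence $L_-$ is positive and invertible on odd sequences.

On this subspace, $L_-^{1/2}L_+L_-^{1/2}$ is a compact perturbation of a positive operator, and its form takes a negative value by \eqref{oddneg}. It therefore has an eigenvalue $-\mu^2<0$. So the linearized system has the real eigenvalues $\pm\mu$.

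In the rotating frame, \eqref{dnls} is an ordinary differential equation in $\ell^2$ with a locally $C^{1,1}$ vector field. Its linearization at $u$ is a compact perturbation of a skew-adjoint operator, so the spectrum off the imaginary axis is discrete. The strong unstable manifold theorem gives a nonconstant solution that tends to $u$ as $t\to-\infty$. This solution does not meet the circle $\{e^{i\theta}u\}$, which consists of equilibria. Hence $u$ is orbitally unstable. \qed

\subsection{Ground states are on-site}

We prove Theorem \ref{A}\,(iii). Write $\|\nabla u\|^2=\sum|u_{n+1}-u_n|^2$. Both minimization problems have the following property.

\smallskip
(P) If $u$ is a ground state and $\|v\|_2=\|u\|_2$, $\|\nabla v\|\le\|\nabla u\|$, $\|v\|_{p+1}\ge\|u\|_{p+1}$, then both inequalities are equalities and $v$ is a ground state.
\smallskip

Let $u$ be a ground state. By (P), $|u|$ is also one. It solves \eqref{st} with some real frequency, and so it has no zeros. This frequency is positive, since otherwise $|u|$ would be positive and strictly concave on $\Z$. The equality $\|\nabla|u|\|=\|\nabla u\|$ forces $u$ to have constant phase. We may thus assume that $u>0$. Then $\hat u$ is analytic and $\hat u(0)>0$.

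Define the real even sequence $v$ by $\hat v=|\hat u|$. Then $\|v\|_2=\|u\|_2$, $\|\nabla v\|=\|\nabla u\|$, and
\[
\sum_nu_n^{p+1}=\frac1{(2\pi)^p}\int_{(-\pi,\pi)^p}\hat u(\xi_1)\cdots\hat u(\xi_p)\,\overline{\hat u(\xi_1+\dots+\xi_p)}\rd\xi\le\sum_nv_n^{p+1}\le\|v\|_{p+1}^{p+1}.
\]
By (P), equality holds, so the continuous integrand is nonnegative everywhere. Setting $\xi_3=\dots=\xi_p=0$, we find that $\chi=\hat u/|\hat u|$ satisfies $\chi(\xi+\eta)=\chi(\xi)\chi(\eta)$ almost everywhere. Hence $\chi(\xi)=e^{-ij\xi}$ for some $j\in\Z$. After a translation, $u$ is even and $\hat u\ge0$. In particular, $u_0>u_n$ for all $n\ne0$.

It remains to prove monotonicity, for which we use polarization. Fix $j\ge0$, and put $h_n=u_n-u_{2j+1-n}$. Form $u^*$ by placing the larger of the two values $u_n$, $u_{2j+1-n}$ at $n$ and the smaller at $2j+1-n$, for each $n\le j$. This preserves the sum of each pair and replaces $h_n$ by $|h_n|$ for $n\le j$. Therefore
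\[
\|\nabla u\|^2-\|\nabla u^*\|^2=\sum_{n<j}\big(|h_nh_{n+1}|-h_nh_{n+1}\big)\ge0 .
\]
By (P), $u^*$ is a ground state and $h_nh_{n+1}\ge0$ for $n<j$.

As $u^*$ solves \eqref{st}, the sequence $u^*_n-u^*_{2j+1-n}$ solves a linear three-term recurrence. It equals $|h_n|$ for $n\le j$ and $-|h_j|$ for $n=j+1$. If it vanished at some $n\le j$, it would vanish at $n\pm1$ and hence identically. This contradicts $h_0>0$. So $h_n>0$ for all $n\le j$, and $h_j>0$ means that $u_j>u_{j+1}$. Thus $u$ is bell-shaped, and Lemma \ref{uniq} applies. \qed

\subsection{Stability of the on-site solitons of the cubic equation}

From now on $p=3$ and $u=Q^0_\omega$. For $n\ge1$, put
\[
\rho_n=\frac{u_n}{u_{n-1}}\in(0,1),\qquad A_n=\frac1{\rho_n^2}-1>0,\qquad \Lambda=\lim_{n\to\infty}A_n=\lambda^2-1 .
\]
Eq.~\eqref{rec} becomes
\begin{equation}\label{ratio}
u_0^2=W-2\rho_1,\qquad u_n^2=W-\frac1{\rho_n}-\rho_{n+1}\quad(n\ge1).
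\end{equation}

\begin{Lemma}\label{two}
For $n\ge1$, one has $\rho_n+1/\rho_n<W\le\rho_n+1/\rho_{n+1}$. In particular, $\rho_{n+1}<\rho_n$.
\end{Lemma}

\begin{proof}
Let $e_n=Wu_nu_{n+1}-u_n^2-u_{n+1}^2$. By \eqref{rec},
\[
e_{n-1}-e_n=u_n^3(u_{n-1}-u_{n+1})>0\qquad(n\ge1).
\]
Since $e_n\to0$, we get $e_n>0$ for all $n\ge0$. This is the first inequality.

Let $D_n=u_n^2-u_{n-1}u_{n+1}$. By \eqref{rec} and $e_n>0$,
\[
W(D_n-D_{n+1})=Wu_nu_{n+1}(u_n^2-u_{n+1}^2)\ge u_n^4-u_{n+1}^4 .
\]
Summation gives $WD_n\ge u_n^4$. By \eqref{rec}, this says that $Wu_{n-1}u_{n+1}\le u_n(u_{n-1}+u_{n+1})$, which is the second inequality.
\end{proof}

Introduce
\[
s=\frac1{\rho_1^2}>1,\qquad\delta=\frac W{\rho_1}-1-s,\qquad N=\frac{\delta(1+\delta)}{s+\delta}.
\]
By Lemma \ref{two}, $\delta>0$ and
\begin{equation}\label{r21}
\frac{\rho_2}{\rho_1}\le\frac1{\rho_1(W-\rho_1)}=\frac s{s+\delta}.
\end{equation}

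\begin{Lemma}\label{num}
One has $N(\Lambda+4)<4$.
\end{Lemma}

\begin{proof}
From \eqref{ratio} we compute $\rho_2/\rho_1=(1+\delta(s-1))/s$. Thus \eqref{r21} reads
\[
(1+\delta(s-1))(s+\delta)\le s^2 .
\]
The left side increases with $\delta$. At $\delta=s/(s+1)$ it equals $s(s^2+1)(s+2)/(s+1)^2$, which exceeds $s^2$. Hence $\delta<s/(s+1)$. Since $N$ increases with $\delta$, it follows that
\[
N<\frac{2s+1}{(s+1)(s+2)},\qquad \Lambda+4<W^2+1=\frac{(s+1+\delta)^2+s}{s}<\frac{s^2+5s+2}{s}.
\]
Finally, $4s(s+1)(s+2)-(2s+1)(s^2+5s+2)=2s^3+s^2-s-2>0$ for $s>1$.
\end{proof}

\begin{Lemma}\label{pos}
If $w\in\ell^2(\Z)$ is real and nonzero and $\ip wu=0$, then $\ip{L_+w}{w}>0$.
\end{Lemma}

\begin{proof}
By \eqref{oddpos}, we may assume that $w$ is even. Put $z_n=w_n/u_n$ and $f_n=u_nw_n$. Since $L_+=L_--2u^2$ and $L_-u=0$,
\begin{equation}\label{form}
\tfrac12\ip{L_+w}{w}=\sum_{n\ge0}u_nu_{n+1}(z_n-z_{n+1})^2-f_0^2-2\sum_{n\ge1}f_n^2 .
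\end{equation}
Let $m=f_0/2$ and $\kappa=2/(\Lambda+2)$, and define
\[
\mu_n=(1+\kappa)m+f_1+\dots+f_n\qquad(n\ge0).
\]
The condition $\ip wu=0$ says that $\mu_n\to\kappa m$. With $b_n=u_n^2/\rho_{n+1}$, completing the square gives
\begin{equation}\label{sq}
u_nu_{n+1}(z_n-z_{n+1})^2\ge2u_n^2\mu_n(z_n-z_{n+1})-b_n\mu_n^2 .
\end{equation}
All series below converge absolutely, because $f$ and $b$ are summable and $A_n$ is increasing and bounded. Using $u_{n-1}^2z_n=(1+A_n)f_n$ and $f_n=\mu_n-\mu_{n-1}$, we find
\begin{align*}
\sum_{n\ge0}2u_n^2\mu_n(z_n-z_{n+1})-2\sum_{n\ge1}f_n^2
&=2\mu_0f_0-2\sum_{n\ge1}A_nf_n\mu_{n-1}\\
&=2\mu_0f_0+\sum_{n\ge1}A_n\big(f_n^2+\mu_{n-1}^2-\mu_n^2\big).
\end{align*}
Note that $2\mu_0f_0-f_0^2=4\kappa m^2$, and that $b_0-A_1=\delta$ by \eqref{ratio}. Inserting \eqref{sq} into \eqref{form} and summing by parts, we obtain
\begin{equation}\label{low}
\tfrac12\ip{L_+w}{w}\ge(4\kappa-\Lambda\kappa^2)m^2-\delta\mu_0^2+\sum_{n\ge1}\big(A_nf_n^2+B_n\mu_n^2\big),
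\end{equation}
where $B_n:=A_{n+1}-A_n-b_n$.

By \eqref{ratio} and Lemma \ref{two},
\[
u_n^2\le(\rho_n-\rho_{n+1})\Big(1+\frac1{\rho_n\rho_{n+1}}\Big)\qquad(n\ge1).
\]
Substituting this into the definition of $B_n$ gives
\[
B_n\ge A_n\,\frac{\rho_n-\rho_{n+1}}{\rho_{n+1}}>0 .
\]
Since $f_1=\mu_1-\mu_0$, this bound and \eqref{r21} yield
\[
A_1f_1^2+B_1\mu_1^2\ge\frac{A_1B_1}{A_1+B_1}\,\mu_0^2\ge A_1\Big(1-\frac{\rho_2}{\rho_1}\Big)\mu_0^2\ge\frac{(s-1)\delta}{s+\delta}\,\mu_0^2=(\delta-N)\mu_0^2 .
\]
Hence \eqref{low} implies
\[
\tfrac12\ip{L_+w}{w}\ge\big(4\kappa-\Lambda\kappa^2-N(1+\kappa)^2\big)m^2=\frac{(\Lambda+4)\big(4-N(\Lambda+4)\big)}{(\Lambda+2)^2}\,m^2 .
\]
If $m\ne0$, this is positive by Lemma \ref{num}. If $m=0$, then $\mu_0=0$ and $f_n\ne0$ for some $n\ge1$, so the right side of \eqref{low} is positive.
\end{proof}

We can now prove Theorem \ref{B}. Since $L_+$ is invertible, the implicit function theorem continues $u$ to a smooth family of even solutions at nearby frequencies. These solutions are bell-shaped. On any fixed finite set of sites, this follows from the strict inequalities in Lemma \ref{uniq}. In the tails, it follows from the maximum principle, because there $W-u_n^2>2$. By uniqueness, $\omega\mapsto Q^0_\omega$ is smooth.

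The derivative $v=\partial_\omega Q^0_\omega$ satisfies $L_+v=-u$. Therefore
\[
\frac{\rm d}{{\rm d}\omega}M(Q^0_\omega)=2\ip uv=-2\ip{L_+v}{v}.
\]
By Lemma \ref{pos}, $\ip uv\ne0$. So the real space $\ell^2$ is the direct sum of $\R v$ and $u^\perp$, and these summands are orthogonal for the form of $L_+$. The form is positive on $u^\perp$ and takes a negative value by \eqref{neg}. Thus $\ip{L_+v}{v}<0$, and the mass has positive derivative.

The Hessian ${\rm diag}(L_+,L_-)$ has one negative eigenvalue, its kernel is spanned by the phase direction $(0,u)$, and the rest of its spectrum is positive and bounded away from zero. Under these conditions, a positive derivative of the mass implies orbital stability by the theorem of Grillakis, Shatah and Strauss \cite{GSS87}. This proves (i).

For $p=3$, a ground state exists at every mass \cite{W99}. By Theorem \ref{A}\,(iii) it is some $Q^0_\omega$, up to translation and phase, and by (i) the mass determines $\omega$. This proves uniqueness and shows that every $Q^0_\omega$ is a ground state. An off-site soliton, viewed as a sequence on $\Z$, attains its maximum twice. It is therefore not a ground state, and its energy is strictly larger than the minimum at its mass. This proves (ii). \qed

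\subsection{A conjecture and two remarks}

Lemma \ref{uniq} concerns even solutions, and Theorem \ref{A}\,(iii) concerns minimizers. Neither rules out a single-humped soliton without any symmetry.

\medskip
\noindent{\bf Conjecture.} Every positive solution $u\in\ell^2$ of \eqref{st} that first increases and then decreases is a translate of $Q^0_\omega$ or $Q^1_\omega$.
\medskip

1. The assumption that $p$ is an integer is essential to our Fourier arguments. We do not know whether the sign in Theorem \ref{sign} persists for other powers.

2. The restriction to $p=3$ in Theorem \ref{B} is of a different kind. The computations in \cite{LST94} show that for larger powers the mass of the on-site soliton is not monotone in $\omega$. For these powers, Theorem \ref{A}\,(i) still verifies the spectral hypotheses of \cite{GSS87} at every frequency, so $Q^0_\omega$ is orbitally stable wherever the derivative of its mass is positive.

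\begin{thebibliography}{99}\small

\bibitem{A92} J. P. Albert, Positivity properties and stability of solitary-wave solutions of model equations for long waves, \emph{Comm. Partial Differential Equations} 17 (1992), 1--22.

\bibitem{BGM26} I. Baldom\'a, D. Gil-Rams and P. Mart\'in, Splitting of separatrices in generalized standard maps, arXiv:2611.19842.

\bibitem{BP10} D. Bambusi and T. Penati, Continuous approximation of breathers in one- and two-dimensional DNLS lattices, \emph{Nonlinearity} 23 (2010), 143--157.

\bibitem{BLS21} L. Bugiera, E. Lenzmann and J. Sok, On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs, \emph{SIAM J. Math. Anal.} 53 (2021).

\bibitem{CCHZ} X. Cen, X. Cheng, Z. Huang and M. Zhang, On the stability of symmetric periodic orbits of the elliptic Sitnikov problem, arXiv:1905.03451.

\bibitem{F90} E. Fontich, Transversal homoclinic points of a class of conservative diffeomorphisms, \emph{J. Differential Equations} 87 (1990), 1--27.

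\bibitem{GS01} V. Gelfreich and D. Sauzin, Borel summation and splitting of separatrices for the H\'enon map, \emph{Ann. Inst. Fourier} 51 (2001), 513--567.

\bibitem{GSS87} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry I, \emph{J. Funct. Anal.} 74 (1987), 160--197.

\bibitem{H11} M. Herrmann, Homoclinic standing waves in focusing DNLS equations, \emph{Discrete Contin. Dyn. Syst.} 31 (2011), 737--752.

\bibitem{JW16} M. Jenkinson and M. I. Weinstein, Onsite and offsite bound states of the discrete nonlinear Schr\"odinger equation and the Peierls--Nabarro barrier, \emph{Nonlinearity} 29 (2016), 27--86.

\bibitem{KK01} T. Kapitula and P. Kevrekidis, Stability of waves in discrete systems, \emph{Nonlinearity} 14 (2001), 533--566.

\bibitem{K09} P. G. Kevrekidis, \emph{The Discrete Nonlinear Schr\"odinger Equation}, Springer, Berlin, 2009.

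\bibitem{KC93} Yu. S. Kivshar and D. K. Campbell, Peierls--Nabarro potential barrier for highly localized nonlinear modes, \emph{Phys. Rev. E} 48 (1993), 3077--3081.

\bibitem{LST94} E. W. Laedke, K. H. Spatschek and S. K. Turitsyn, Stability of discrete solitons and quasicollapse to intrinsically localized modes, \emph{Phys. Rev. Lett.} 73 (1994), 1055--1059.

\bibitem{MA94} R. S. MacKay and S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, \emph{Nonlinearity} 7 (1994), 1623--1643.

\bibitem{P11} D. E. Pelinovsky, \emph{Localization in Periodic Potentials}, Cambridge University Press, Cambridge, 2011.

\bibitem{PKF05} D. E. Pelinovsky, P. G. Kevrekidis and D. J. Frantzeskakis, Stability of discrete solitons in nonlinear Schr\"odinger lattices, \emph{Physica D} 212 (2005), 1--19.

\bibitem{QX07} W.-X. Qin and X. Xiao, Homoclinic orbits and localized solutions in discrete nonlinear Schr\"odinger equation, \emph{Nonlinearity} 20 (2007), 2305--2317.

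\bibitem{SRK23} A. G. Stefanov, R. M. Ross and P. G. Kevrekidis, Ground states in spatially discrete non-linear Schr\"odinger models, \emph{Nonlinearity} 36 (2023).

\bibitem{W99} M. I. Weinstein, Excitation thresholds for nonlinear localized modes on lattices, \emph{Nonlinearity} 12 (1999), 673--691.

\end{thebibliography}

\end{document}
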